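\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introSurgery}{Theorem~\ref{thm:surgery}}
\newtheorem*{introClass}{Theorem~\ref{thm:classification}}
\newtheorem*{introLocal}{Corollary~\ref{cor:nonlocal}}
\newtheorem*{introRandom}{Theorem~\ref{thm:random}}

\title{Quivers that obstruct iterated Lagrangian disk surgery}
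\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A configuration of simple closed curves on a surface determines a quiver and a Weinstein $4$-manifold, and Lagrangian disk surgery along one of the curves mutates the quiver. The surgery can be repeated indefinitely if the configuration is nondegenerate, meaning that no sequence of mutations produces two curves with unremovable crossings of both signs. We prove that nondegenerate configurations, unlike nondegenerate potentials, do not exist for every quiver. There is a counterexample with six vertices, and almost every large quiver is a counterexample. We also settle the existence problem for all connected quivers of finite mutation type: a nondegenerate configuration exists except in types $X_6$, $X_7$ and $E_6^{(1,1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the extent to which quiver mutation can be carried out by surgery on Lagrangian surfaces. One mutation of any quiver can be realized in this way. The problem is whether the surface and its Lagrangian disks can be chosen so that all sequences of mutations are realized. Our answer has two parts. First, we show that in general no choice works. The oriented cycles of the quiver force certain polygons to appear on the surface, and for many quivers these polygons cannot all fit. Second, we construct surfaces that do work for the quivers of triangulations, which leads to a complete answer in finite mutation type.

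We describe the symplectic and the combinatorial side of the problem before stating the results.

Let $F$ be a Lagrangian surface in a symplectic $4$-manifold, and let $D$ be a Lagrangian disk attached to $F$ along a simple closed curve. Lagrangian disk surgery, introduced by Yau~\cite{Yau}, uses $D$ to replace $F$ by a smoothly isotopic Lagrangian surface, which is often not Hamiltonian isotopic to $F$. Repeating the operation is a basic source of infinite families of Lagrangians. For example, it produces Vianna's tori in the projective plane~\cite{Vianna,PT}. Shende, Treumann and Williams~\cite{STW} studied the Weinstein manifolds whose skeleton is a surface with several disks attached. They computed the effect of a surgery on the boundaries of the other disks, and found that the intersection numbers of these curves change by quiver mutation.

Quiver mutation~\cite{FZ} has two steps: one adds and reverses some arrows, and then one deletes all oriented $2$-cycles. Surgery performs only the first step. A $2$-cycle is a pair of crossings of opposite signs, and it may be impossible to remove such a pair by an isotopy. A later surgery can then turn the boundary of a disk into a curve with a double point, along which no surgery is defined. This motivates the following definition. We write $\gamma\cdot\gamma'$ for the algebraic intersection number and $i(\gamma,\gamma')$ for the geometric intersection number.

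\begin{definition}\label{def:nondegenerate}
A \emph{configuration} $C$ is a list $\gamma_1,\dots,\gamma_n$ of oriented simple closed curves, each taken up to isotopy, on a compact oriented surface $F$. Its \emph{quiver} has exchange matrix $b_{ij}=\gamma_i\cdot\gamma_j$. It is \emph{coherent} if $i(\gamma_i,\gamma_j)=|b_{ij}|$ for all $i,j$.

Let $\tau_k$ be the Dehn twist about $\gamma_k$ which acts on homology by $x\mapsto x+(x\cdot\gamma_k)\gamma_k$. The \emph{mutation} $\mu_kC$ reverses the orientation of $\gamma_k$, replaces $\gamma_i$ by $\tau_k(\gamma_i)$ when $b_{ik}>0$, and keeps the other curves. We call $C$ \emph{nondegenerate} if $C$ and all of its iterated mutations are coherent. A quiver is \emph{realizable} if it is the quiver of a nondegenerate configuration.
\end{definition}

Every quiver comes from a coherent configuration, obtained by plumbing annuli. Nondegenerate configurations are harder to find. It is shown in~\cite{STW} that closed geodesics on a flat torus form nondegenerate configurations, but their exchange matrices have rank at most two. Casals and Gao~\cite{CG} made a major advance by proving nondegeneracy for the configurations attached to positive braids, and they deduced that every cluster seed of such a braid comes from an embedded exact Lagrangian filling. They collect the polygons bounded by the curves into a potential on the quiver, and show that surgery mutates this potential in the sense of Derksen, Weyman and Zelevinsky~\cite{DWZ}. Over an uncountable field, every quiver has a potential for which $2$-cycles can always be cancelled~\cite{DWZ}. The works \cite{STW,CG} leave open the geometric counterpart of that theorem, namely whether every quiver is realizable. Our main result is that the answer is no.

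\begin{introMain}
No quiver of mutation type $X_6$, $X_7$ or $E_6^{(1,1)}$ is realizable. The same holds for every quiver which contains one of these as a full subquiver.
\end{introMain}

There is no restriction on the genus of $F$ or on the position of the curves. In the proof we use one quiver from each of the classes $X_6$ and $E_6^{(1,1)}$:
\[
M_3:\quad u_i\to v_i\to u_j\quad(i\neq j),\qquad\qquad
K:\quad q\to p\to e_i\to c_i\to q,
\]
where $i,j\in\{1,2,3\}$ and all arrows are single. For these two quivers the failure occurs almost immediately.

\begin{introSurgery}
Let $C$ be any coherent configuration with quiver $M_3$ or $K$. In the Weinstein domain of $C$ there is a sequence of three Lagrangian disk surgeries after which the boundary of one of the disks is not homotopic, on the new Lagrangian surface, to a simple closed curve.
\end{introSurgery}

The three classes in Theorem~\ref{thm:main} have finite mutation type. Among all such classes, they are the only exceptions.

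\begin{introClass}
A connected quiver of finite mutation type is realizable if and only if it is not of type $X_6$, $X_7$ or $E_6^{(1,1)}$.
\end{introClass}

For the positive direction we treat all triangulated surfaces, including punctured and closed ones, by a direct argument on a branched double cover. The eight remaining exceptional types are covered by the theorem of Casals and Gao.

Realizability passes to full subquivers, so one might hope to detect it by a finite list of forbidden subquivers. This is not possible.

\begin{introLocal}
For every $N$ there is a quiver which is not realizable, although all of its full subquivers with at most $N$ vertices are realizable.
\end{introLocal}

The proofs of the negative results so far use single arrows in an essential way. We give a second obstruction, which depends only on the directions of the arrows and on some inequalities between their multiplicities. It shows that realizable quivers are rare.

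\begin{introRandom}
There is a constant $\theta<1$ with the following property. Let $n,M\geq1$, and choose the entries $b_{ij}$, $1\leq i<j\leq n$, independently and uniformly from $\{-M,\dots,M\}$. The probability that the resulting quiver is realizable is at most $\theta^{\lfloor n/16\rfloor}$.
\end{introRandom}

We do not know whether there is a non-realizable quiver with fewer than six vertices. Also, our obstructions apply to Lagrangians produced by disk surgery, and they do not rule out realizing cluster seeds by some other construction.

\subsection*{Outline}
Section~\ref{s:background} reviews quivers and disk surgery, and shows that nondegeneracy allows the surgery to be iterated. In Section~\ref{s:squares} we study the quadrilaterals forced by oriented $4$-cycles and prove Theorems~\ref{thm:main} and~\ref{thm:surgery}. Section~\ref{s:finite} constructs configurations from triangulations and proves the classification. Section~\ref{s:triangles} contains the obstruction for multiple arrows.

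\section{Curve configurations and Lagrangian disk surgery}\label{s:background}

In Section~\ref{ss:quivers} we fix notation for quivers and recall the classification of finite mutation types. Section~\ref{ss:configurations} records elementary properties of configurations, and Section~\ref{ss:weinstein} relates Definition~\ref{def:nondegenerate} to symplectic geometry. For the facts we use about curves on surfaces, see~\cite[Chapters 1 and 3]{FM}.

\subsection{Background on quivers}\label{ss:quivers}
We identify a quiver with a skew-symmetric integer matrix $(b_{ij})$, drawing $b_{ij}$ arrows $i\to j$ when $b_{ij}>0$. A double arrow is written $\Rightarrow$. A \emph{full subquiver} is a principal submatrix. Put $[x]_+=\max(x,0)$. Mutation at $k$ changes the sign of the $k$th row and column, and replaces the other entries by
\begin{equation}\label{eq:mutation}
b_{ij}+[b_{ik}]_+\,b_{kj}+b_{ik}\,[-b_{kj}]_+ .
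\end{equation}
A quiver has \emph{finite mutation type} if its mutation class is finite.

\begin{theorem}[Felikson--Shapiro--Tumarkin~\cite{FeST}]\label{thm:FST}
A connected quiver of finite mutation type with at least three vertices is either the quiver of an ideal triangulation of a marked surface, or is mutation equivalent to one of
\[
E_6,\ E_7,\ E_8,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7 .
\]
\end{theorem}

The last two types were found by Derksen and Owen~\cite{DO}. We will need the following standard representatives.
\begin{align*}
X_6&:\quad o\to p_i\Rightarrow q_i\to o\quad (i=1,2),\qquad x\to o;\\
X_7&:\quad o\to p_i\Rightarrow q_i\to o\quad (i=1,2,3);\\
E_6^{(1,1)}&:\quad p\Rightarrow q,\qquad q\to c_i\to p,\qquad e_i\to c_i\quad (i=1,2,3).
\end{align*}

\subsection{Background on configurations}\label{ss:configurations}
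We draw the curves of a configuration transversally, with no triple points, and pairwise in minimal position. Coherence then says that all crossings of any two given curves have the same sign. We will use the \emph{bigon criterion} \cite[Proposition 1.7]{FM}: two transverse simple closed curves are in minimal position if and only if no embedded disk is bounded by one arc of each.

\begin{lemma}\label{l:hereditary}
Realizability is preserved by mutation and by passing to a full subquiver.
\end{lemma}

\begin{proof}
For $i\neq k$, the $i$th curve of $\mu_kC$ has class $\gamma_i+[b_{ik}]_+\gamma_k$. Computing intersection numbers gives~\eqref{eq:mutation}, so the quiver of $\mu_kC$ is the mutation of the quiver of $C$. If $C$ is nondegenerate, then so is $\mu_kC$. Forgetting some curves commutes with mutation at the remaining ones and preserves coherence, which proves the second claim.
\end{proof}

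One could instead twist the curves with $b_{ik}<0$, using $\tau_k^{-1}$. For a coherent configuration the result differs from $\mu_kC$ by the homeomorphism $\tau_k^{-1}$, so nondegeneracy does not depend on this convention.

\begin{lemma}\label{l:lifts}
In a coherent configuration, consider the curves which cross at least one other curve. Their lifts to the universal cover of $F$ are properly embedded separating lines, and two such lifts cross at most once.
\end{lemma}

\begin{proof}
Each of these curves has a nonzero algebraic intersection number, so it has infinite order in the fundamental group. The interior of the universal cover of its component of $F$ is therefore a plane, and the lifts are properly embedded lines. Two crossings with a separating line which are consecutive along another line have opposite signs, and coherence excludes this.
\end{proof}

\subsection{The Weinstein domain of a configuration}\label{ss:weinstein}
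Here we take $F$ to be closed. This loses nothing, because coherence and nondegeneracy persist when $F$ is embedded in a larger oriented surface. The curves $\gamma_i$ are co-oriented, so they have disjoint Legendrian conormal lifts in the boundary of the disk cotangent bundle $D^*F$. Attaching Weinstein handles~\cite{Weinstein} along these lifts gives a Weinstein domain $W_C$. Its skeleton consists of the exact Lagrangian $F$ and one Lagrangian disk attached along each $\gamma_i$. The construction also makes sense for immersed curves.

When $\gamma_k$ is embedded, one can perform surgery on $F$ along the $k$th disk. By~\cite{STW}, the result is a new skeleton of the same form for the completion of $W_C$. After identifying the new surface with $F$, its curves are obtained as follows: reverse $\gamma_k$, and wherever another curve crosses $\gamma_k$ positively, insert into that curve one full turn along $\gamma_k$. For a coherent configuration, these curves represent $\mu_kC$.

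Definition~\ref{def:nondegenerate} lets us move each curve by an arbitrary isotopy. An isotopy of the Legendrian link is more restrictive, since two curves may not pass through a tangency at which their co-orientations agree. The extra freedom only strengthens our negative results. The next proposition shows that it does not weaken the positive ones.

\begin{prop}\label{prop:legendrian}
After a disk surgery on a coherent configuration, the new curves can be put in minimal position by a Legendrian isotopy of their conormal lifts. Consequently, if $C$ is nondegenerate, then every finite sequence of mutations is realized by Lagrangian disk surgeries in the completion of $W_C$.
\end{prop}

\begin{proof}
Let $\tau_k$ be supported in a thin annulus $N$ about $\gamma_k$, which the other curves meet in disjoint spanning arcs. Two of the new curves can have crossings of both signs only if they are $\alpha$ and $\tau_k(\beta)$, where $\alpha\cdot\gamma_k<0<\beta\cdot\gamma_k$. In that case the crossings outside $N$ have one sign and those inside $N$ have the other.

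Suppose that lifts $A$ of $\alpha$ and $B$ of $\tau_k(\beta)$ have crossings $x$ and $y$ of opposite signs, with $y$ in a lift $\widetilde N$ of $N$. By Lemma~\ref{l:lifts}, each of $A$ and $B$ runs through the strip $\widetilde N$ exactly once. They do so in opposite directions, and $x$ lies outside the strip. Hence $x$ and $y$ occur in opposite orders along $A$ and $B$.

By a theorem of de Graaf and Schrijver~\cite{dGS}, a system of simple closed curves can be brought to minimal position using only ambient isotopies, triple point moves, and removals of empty bigons. These moves do not change the order of the surviving crossings of two given lifts. Thus the two sides of every bigon that is removed run in opposite directions. At the resulting tangency the co-orientations are opposite, so the conormal lifts remain disjoint. The last assertion follows by induction.
\end{proof}

\section{Squares and the orientation obstruction}\label{s:squares}

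The goal of this section is to prove our main theorem. Section~\ref{ss:polygons} assigns signs to polygons and limits the curves that can cross them. In Section~\ref{ss:filling} we show that nondegeneracy forces each oriented $4$-cycle to bound a quadrilateral. The link between polygons and the cancellation of $2$-cycles also underlies the potentials of~\cite{CG}, but we prove directly the instances that we need. In Section~\ref{ss:obstruction} we compare the signs of neighboring quadrilaterals, and in Section~\ref{ss:surgeries} we return to disk surgery.

\subsection{Cyclic polygons}\label{ss:polygons}
Fix a coherent configuration. A \emph{polygon} is an embedded closed disk in $F$ which is bounded by arcs of the curves and occupies one quadrant at each of its corners. We also consider polygons in the universal cover, bounded by arcs of lifts. Give a side the sign $\epsilon=+1$ if its curve agrees with the boundary orientation of the disk, and $\epsilon=-1$ otherwise. The boundary turns left at each corner. So if it passes from a side on $\gamma$ with sign $\epsilon$ to a side on $\gamma'$ with sign $\epsilon'$, then
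\begin{equation}\label{eq:corner}
\text{this corner contributes $\epsilon\epsilon'$ to }\gamma\cdot\gamma' .
\end{equation}
A polygon is \emph{cyclic} if all of its sides have the same sign. We call this the \emph{sign} of the polygon.

\begin{lemma}\label{l:apex}
Let $P$ be a cyclic polygon, in $F$ or in its universal cover, with sides on the curves indexed by a set $I$. Let $w\notin I$. Suppose that $b_{wi}\geq0$ for all $i\in I$, or that $b_{wi}\leq0$ for all $i\in I$. Then $\partial P$ is disjoint from $\gamma_w$, respectively from all of its lifts.
\end{lemma}

\begin{proof}
By coherence and the hypothesis, all crossings of $\gamma_w$ or its lifts with the oriented curve $\partial P$ have the same sign. Their algebraic count is zero because $\partial P$ bounds a compact disk. Hence there are none.
\end{proof}

\subsection{Filling a square}\label{ss:filling}
A \emph{square} in a quiver is a full subquiver on four vertices whose only arrows are four single arrows forming an oriented cycle. A \emph{filling} of a square is a cyclic polygon in $F$ with four sides, one on each of the corresponding curves. When $b_{ij}=1$, we write $x_{ij}$ for the unique crossing of $\gamma_i$ and $\gamma_j$.

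\begin{lemma}\label{l:filling}
Let $1\to2\to3\to4\to1$ be a square in the quiver of a coherent configuration $C$. If $i(\tau_1(\gamma_4),\tau_3(\gamma_2))=0$, then the square has a filling. In particular, if $C$ is nondegenerate, then every square has a filling.
\end{lemma}

\begin{proof}
Let $\alpha$ be obtained from $\gamma_4\cup\gamma_1$ by smoothing $x_{41}$ compatibly with the orientations. Obtain $\beta$ from $\gamma_2\cup\gamma_3$ by smoothing $x_{23}$ in the same way. These are simple closed curves, isotopic to $\tau_1(\gamma_4)$ and $\tau_3(\gamma_2)$. They meet only at $x_{12}$ and $x_{34}$, with opposite signs.

Suppose that $i(\alpha,\beta)=0$. The bigon criterion gives an embedded disk $P$ bounded by an arc of $\alpha$ and an arc of $\beta$, both with endpoints $x_{12}$ and $x_{34}$. The other arc of $\alpha$ lies outside $P$. Indeed, otherwise $\alpha$ would be null-homotopic, whereas $\alpha\cdot\gamma_1=1$. The same reasoning applies to $\beta$. Thus the interior of $P$ misses $\alpha\cup\beta$, and $P$ occupies one quadrant at each of $x_{12}$ and $x_{34}$.

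Near $x_{41}$ the curve $\alpha$ has two strands, which round off two opposite quadrants and have a strip between them. Each arc of $\alpha$ between $x_{12}$ and $x_{34}$ contains exactly one of these strands. So $P$ is adjacent to just one strand, and must occupy the rounded quadrant rather than the strip. The same holds near $x_{23}$. Undoing the two smoothings therefore turns $P$ into a polygon with one side on each of the four curves.

Let $\epsilon_1,\dots,\epsilon_4$ be the signs of the sides. The smoothing at $x_{41}$ respected orientations, so $\epsilon_4=\epsilon_1$. Since $\gamma_4\cdot\gamma_1=1$, formula~\eqref{eq:corner} shows that $\partial P$ passes from $\gamma_4$ to $\gamma_1$ at this corner. It then visits the curves in the order $4,1,2,3$, and~\eqref{eq:corner} at the other corners shows that all $\epsilon_i$ are equal. This is the required filling.

Finally, $\tau_1(\gamma_4)$ and $\tau_3(\gamma_2)$ both belong to $\mu_3\mu_1C$ and have algebraic intersection number zero. If $C$ is nondegenerate, their geometric intersection number is zero as well.
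\end{proof}

\subsection{Neighboring squares}\label{ss:obstruction}
Only two of the four quadrants at a crossing can be occupied by a cyclic polygon. This is the source of the obstruction.

\begin{definition}\label{def:neighbors}
Two squares $u\to v\to s\to t\to u$ and $u\to v\to s'\to t'\to u$ are \emph{neighbors} if the six vertices are distinct, there is no arrow from $s'$ to a vertex of the first square, and there is no arrow from $s$ to a vertex of the second.
\end{definition}

\begin{prop}\label{prop:opposite}
In a coherent configuration, fillings of neighboring squares have opposite signs. Hence, if a quiver has an odd cycle of squares in which consecutive squares are neighbors, then in every coherent configuration with this quiver one of these squares has no filling. Such a quiver is not realizable.
\end{prop}

\begin{proof}
Use the notation of Definition~\ref{def:neighbors}, and let $P$ and $P'$ be the two fillings. Both have a corner at $x_{uv}$. A cyclic polygon lies to the left of all its sides if its sign is positive, and to the right if its sign is negative. If $P$ and $P'$ had the same sign, they would therefore occupy the same quadrant at $x_{uv}$.

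Their sides on $\gamma_v$ would then leave $x_{uv}$ in the same direction and end at the distinct points $x_{vs}$ and $x_{vs'}$. One side would contain the other, and by symmetry we may suppose that $x_{vs'}\in\partial P$. This contradicts Lemma~\ref{l:apex}, because $b_{s'i}\leq0$ for all four vertices $i$ of the first square.

Signs cannot alternate around an odd cycle, which gives the second statement. The third follows from Lemma~\ref{l:filling}.
\end{proof}

\begin{example}\label{ex:ladder}
For $m\geq3$, let $M_m$ have vertices $u_i,v_i$ for $i\in\Z/m$, and arrows
\[
u_i\to v_i,\qquad v_i\to u_{i-1},\qquad v_i\to u_{i+1}.
\]
Each $S_i=\{u_i,v_i,u_{i+1},v_{i+1}\}$ is a square. The squares $S_{i-1}$ and $S_i$ share the arrow $u_i\to v_i$. They are neighbors, since the only arrow out of $u_j$ ends at $v_j$. For odd $m$ they form an odd cycle, so $M_m$ is not realizable. In this case the squares fit together into a M\"obius band.
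\end{example}

\begin{example}\label{ex:book}
The quiver $K$ consists of the three squares $q\to p\to e_i\to c_i\to q$, which share the single arrow $q\to p$. The only arrow out of $e_i$ ends at $c_i$, so any two of the squares are neighbors. Thus $K$ is not realizable.
\end{example}

\begin{theorem}\label{thm:main}
No quiver of mutation type $X_6$, $X_7$ or $E_6^{(1,1)}$ is realizable. The same holds for every quiver which contains one of these as a full subquiver.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:hereditary}, it is enough to relate the representatives in Section~\ref{ss:quivers} to the two examples.

\emph{Type $X_6$.} Mutation at $o$ gives the single arrows
\[
p_i\to q_i,\qquad q_1\to p_2,\qquad q_2\to p_1,\qquad p_i\to o\to q_i,\qquad o\to x\to p_i .
\]
A further mutation at $x$ removes the arrows $p_i\to o$ and reverses the arrows at $x$. The result is $M_3$, with
\[
(u_1,v_1)=(q_2,p_1),\qquad (u_2,v_2)=(q_1,p_2),\qquad (u_3,v_3)=(x,o).
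\]

\emph{Type $X_7$.} Deleting $p_3$ leaves $X_6$.

\emph{Type $E_6^{(1,1)}$.} Mutation at $c_1,c_2,c_3$ gives the single arrows
\[
q\to p,\qquad p\to c_i\to q,\qquad c_i\to e_i\to p .
\]
Mutation at $e_1,e_2,e_3$ then removes the arrows $p\to c_i$ and reverses the arrows at the $e_i$. The result is $K$.
\end{proof}

\begin{remark}
Potentials are not subject to this obstruction, because an arrow may occur in arbitrarily many terms of a potential. For example, the sum of the three squares is a potential on $K$.
\end{remark}

\subsection{Obstructed surgeries}\label{ss:surgeries}
We now follow a square without a filling through three surgeries. We use a theorem of Hass and Scott~\cite{HS}: a generic immersed closed curve on a surface which is homotopic to an embedded curve, but is not embedded, has an embedded monogon or bigon.

\begin{theorem}\label{thm:surgery}
Let $C$ be any coherent configuration with quiver $M_3$ or $K$. In the Weinstein domain of $C$ there is a sequence of three Lagrangian disk surgeries after which the boundary of one of the disks is not homotopic, on the new Lagrangian surface, to a simple closed curve.
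\end{theorem}

\begin{proof}
By Proposition~\ref{prop:opposite} and the two examples, some square $1\to2\to3\to4\to1$ has no filling. Perform surgery along $\gamma_1$. This does not affect the disjoint curve $\gamma_3$, so we may next perform surgery along $\gamma_3$. The curves with labels $4$ and $2$ become the simple closed curves $\alpha=\tau_1(\gamma_4)$ and $\beta=\tau_3(\gamma_2)$. They cross once near $\gamma_1$ and once near $\gamma_3$, with opposite signs. By Lemma~\ref{l:filling} they cannot be made disjoint, so they are in minimal position.

Now perform surgery along $\beta$. This inserts a turn along $\beta$ into $\alpha$ at exactly one of the two crossings. The new curve is homotopic to the curve $\delta$ obtained from $\alpha\cup\beta$ by the oriented smoothing of that crossing. The curve $\delta$ has exactly one double point, so it has no embedded bigon. Each of its two loops consists of an arc of $\alpha$ and an arc of $\beta$. By the bigon criterion neither loop bounds a disk, so $\delta$ has no embedded monogon either. It is therefore not homotopic to an embedded curve.
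\end{proof}

\section{Configurations for quivers of finite mutation type}\label{s:finite}

In this section we realize all the remaining quivers in Theorem~\ref{thm:FST}. Section~\ref{ss:surfaces} deals with triangulations, and Section~\ref{ss:braids} recalls the result we need on positive braids. We draw the conclusions in Section~\ref{ss:classification}.

\subsection{Triangulated surfaces}\label{ss:surfaces}
We follow the conventions of~\cite{FoST}. Let $T$ be an ideal triangulation of a compact oriented marked surface $S$. The punctures are regarded as points of $S$. Call the folded side of a self-folded triangle a \emph{radius}. For a radius $r$, let $\pi(r)$ be the loop enclosing it, and put $\pi(e)=e$ for every other arc. The quiver $Q(T)$ has one vertex for each arc. A triangle which is not self-folded contributes $1$ to $b_{ef}$, and $-1$ to $b_{fe}$, when $\pi(f)$ follows $\pi(e)$ clockwise among its sides. An arc which is not a radius borders two distinct triangles, and it can be flipped.

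Our curves are the standard cycles on the spectral double cover of a triangulation, as in~\cite{GMN,BS}. What has to be checked is that flips agree with mutation at the level of isotopy classes, including flips that create or destroy self-folded triangles.

\begin{prop}\label{prop:surfaces}
The quiver $Q(T)$ is realizable for every ideal triangulation $T$.
\end{prop}

\begin{proof}
We attach a coherent configuration $C(T)$ to each triangulation. We then show that, up to homeomorphism and relabeling, every mutation of $C(T)$ has the form $C(T')$. This implies that $C(T)$ is nondegenerate.

\textbf{Step 1: the double cover.}
Let $G\subset S$ be the trivalent graph dual to $T$. It has a vertex in each triangle, an edge $e^*$ crossing each arc $e$, and a leg running to each boundary segment. Cut $S$ along $G$, and take a black and a white copy of the result. Glue each bank of each cut in the black copy to the opposite bank in the white copy. We obtain a double cover $F\to S$ branched exactly at the trivalent vertices. Give $F$ the lifted orientation, and orient the preimage of $G$ as the boundary of the black region.

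Near a branch point the cover is $w\mapsto w^2$, and there are six sectors of alternating colors. We may take the black sectors to have arguments in $(0,\pi/3)$, $(2\pi/3,\pi)$ and $(4\pi/3,5\pi/3)$. The three half-edges then lift to three lines, oriented in the directions $0$, $2\pi/3$ and $4\pi/3$. These directions project to $0$, $-2\pi/3$ and $-4\pi/3$. Thus the lift of a half-edge has intersection number $+1$ with the lift of the half-edge that follows it clockwise.

If $e$ is not a radius, then $e^*$ joins two distinct branch points, and its preimage is an oriented simple closed curve $\gamma_e$. For a radius $r$, define $\gamma_r$ to be a parallel copy of $\gamma_{\pi(r)}$ with the same orientation. This defines $C(T)$. By the local computation, its quiver is $Q(T)$.

\textbf{Step 2: coherence.}
It suffices to consider two distinct arcs $e$ and $f$ which are not radii. The curves $\gamma_e$ and $\gamma_f$ meet only over the common endpoints of $e^*$ and $f^*$. Crossings of both signs occur only if $f^*$ follows $e^*$ clockwise at one endpoint and $e^*$ follows $f^*$ at the other. In that case $e^*\cup f^*$ bounds a face of $G$. The face is a disk around a puncture at which exactly two arc ends meet, and we call $e,f$ a \emph{bivalent pair}.

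The interior of this disk contains no branch point, so an isotopy of $e^*$ to $f^*$ across it lifts to $F$. The boundary of the black copy of the disk runs along $\gamma_e$ from one branch point to the other, and returns along $\gamma_f$. Therefore
\begin{equation}\label{eq:bivalent}
\gamma_f\simeq-\gamma_e\qquad\text{for a bivalent pair }e,f,
\end{equation}
where the minus sign denotes reversal of orientation. In particular $i(\gamma_e,\gamma_f)=0$, and $C(T)$ is coherent.

\textbf{Step 3: the local effect of a flip.}
Let $e$ be an arc which is not a radius, and let $T'$ be its flip. We keep the label $e$ for the new arc. Choose a small disk $D$ around $e^*$. Four other half-edges of $G$ enter $D$. At each endpoint of $e^*$, one of them precedes $e^*$ in the clockwise order and one follows it. Slide each of the two preceding half-edges along the adjacent side of $e^*$ to the other endpoint. The resulting graph $G'$ is dual to $T'$.

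The graphs $G$ and $G'$ have the same vertices and agree outside $D$. Their double covers are therefore identified, together with their colors, over $S\setminus D$. Over $D$ both covers are annuli whose two boundary circles are exchanged by the deck involution, so the identification extends. We regard $C(T')$ as a configuration on $F$.

The lift of a preceding half-edge is a strand which crosses $\gamma_e$ positively. The slide takes place in the sector between this half-edge and $e^*$. That sector lifts to one black and one white sector, and the two sides of each are oriented consistently. So the new strand follows the old one, turns onto $\gamma_e$ in the direction of its orientation, travels once around, and leaves along the old strand. This is the image of the old strand under $\tau_e$.

The lift of a following half-edge is unchanged. So is its orientation, which is determined outside $D$. In $G'$ this half-edge precedes $e^*$, so the sign of its crossing with the lift of $e^*$ has changed. Hence the curve labeled $e$ in $C(T')$ is $-\gamma_e$.

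\textbf{Step 4: comparison with mutation.}
Write $\gamma'_f$ for the curves of $C(T')$. We check that for $f\neq e$ they agree with those of $\mu_eC(T)$.

\emph{Case 1: $f$ is a radius in neither triangulation.}
The edge $f^*$ cannot contain both a preceding and a following half-edge. If these were at the same endpoint of $e^*$, then $f^*$ would be a loop in $G$. If they were at different endpoints, it would become a loop in $G'$. Loops of the dual graph correspond to radii. Thus either $b_{fe}>0$ and all strands of $\gamma_f$ over $D$ are twisted, or $b_{fe}\leq0$ and none is. This is the mutation rule.

\emph{Case 2: $f$ is a radius of $T$ and $\pi(f)\neq e$.}
The self-folded triangle is unaffected by the flip. In both $C(T')$ and $\mu_eC(T)$, the curve labeled $f$ is a copy of the curve labeled $\pi(f)$, to which Case~1 applies.

\emph{Case 3: $f$ is a radius of $T$ and $\pi(f)=e$.}
Here $\gamma_f\simeq\gamma_e$, and mutation does not change $\gamma_f$. In $T'$ the arcs $e,f$ form a bivalent pair. So~\eqref{eq:bivalent} gives $\gamma'_f\simeq-\gamma'_e=\gamma_e$, as required.

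\emph{Case 4: $f$ is a radius of $T'$ but not of $T$.}
The new self-folded triangle has $e$ as its loop, and $e,f$ form a bivalent pair in $T$. Thus $\gamma_f\simeq-\gamma_e$, and mutation does not change $\gamma_f$. By definition $\gamma'_f\simeq\gamma'_e=-\gamma_e$, as required.

We have shown that $\mu_eC(T)=C(T')$ whenever $e$ is not a radius. If $r$ is a radius, then $\gamma_r$ and $\gamma_{\pi(r)}$ are isotopic as oriented curves. Hence $\mu_rC(T)$ is obtained from $\mu_{\pi(r)}C(T)$ by exchanging these two labels. This completes the proof.
\end{proof}

\subsection{Positive braids}\label{ss:braids}
A positive braid word $\beta$ determines a plabic fence and hence a quiver $Q_\beta$. The vertices are the intervals between consecutive occurrences of a generator $\sigma_i$. Two vertices are joined by an arrow if they are consecutive intervals of the same generator, or interlacing intervals of adjacent generators. We refer to~\cite{CG} for the directions of the arrows.

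Casals and Gao construct a configuration with quiver $Q_\beta$. They prove that after any sequence of mutations, all $2$-cycles can be removed by triple point moves and bigon moves. In our terminology this gives the following statement.

\begin{theorem}[Casals--Gao~\cite{CG}]\label{thm:CG}
For every positive braid word $\beta$, the quiver $Q_\beta$ is realizable.
\end{theorem}

\begin{example}\label{ex:stars}
For $p,q,r\geq2$, the word $\sigma_1^p\sigma_2\sigma_1^q\sigma_2^{r-1}$ gives a tree with a central vertex and three arms, which have $p-1$, $q-1$ and $r-1$ vertices. All orientations of a tree are mutation equivalent. So the types $E_6$, $E_7$, $E_8$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$ all arise in this way.
\end{example}

\begin{example}\label{ex:grassmannian}
The word $(\sigma_1\cdots\sigma_{k-1})^{n-k}$ gives the standard quiver of the Grassmannian $\Gr(k,n)$, without its frozen vertices. Its mutation class contains the $(k-1)\times(n-k-1)$ grid in which every unit square is an oriented cycle~\cite{Scott}. The Grassmannians $\Gr(4,8)$ and $\Gr(3,9)$ have types $E_7^{(1,1)}$ and $E_8^{(1,1)}$, see for instance~\cite{Fraser}.
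\end{example}

\subsection{The classification}\label{ss:classification}

\begin{theorem}\label{thm:classification}
A connected quiver of finite mutation type is realizable if and only if it is not of type $X_6$, $X_7$ or $E_6^{(1,1)}$.
\end{theorem}

\begin{proof}
The three listed types are not realizable by Theorem~\ref{thm:main}. A coherent configuration with at most two curves is nondegenerate, since a mutation changes it only by a homeomorphism and a reversal of orientation. For three or more vertices we apply Theorem~\ref{thm:FST}. Quivers of triangulations are realizable by Proposition~\ref{prop:surfaces}. The eight other exceptional types are realizable by Theorem~\ref{thm:CG}, Examples~\ref{ex:stars} and~\ref{ex:grassmannian}, and Lemma~\ref{l:hereditary}.
\end{proof}

By Proposition~\ref{prop:legendrian}, each of these realizable quivers has a Weinstein $4$-manifold in which all of its mutation sequences are carried out by surgeries on embedded exact Lagrangian surfaces.

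\begin{cor}\label{cor:nonlocal}
For every $N$ there is a quiver which is not realizable, although all of its full subquivers with at most $N$ vertices are realizable.
\end{cor}

\begin{proof}
Take $M_m$ with $m\geq3$ odd and $m>N$. It is not realizable by Example~\ref{ex:ladder}. A set of at most $N$ vertices misses some pair $\{u_i,v_i\}$. Deleting that pair leaves the $2\times(m-1)$ grid with cyclically oriented squares. This grid and its full subquivers are realizable by Example~\ref{ex:grassmannian}, Theorem~\ref{thm:CG} and Lemma~\ref{l:hereditary}.
\end{proof}

\section{Triangles and obstructions for multiple arrows}\label{s:triangles}

When two curves cross many times, an arrow no longer singles out one crossing, and it is more convenient to work in the universal cover. In Section~\ref{ss:triangles} we show that an inequality between multiplicities forces a triangle at every crossing. In Section~\ref{ss:generic} we use these triangles to obstruct a family of quivers defined by inequalities, and deduce that most quivers are not realizable.

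\subsection{Triangles in the universal cover}\label{ss:triangles}

\begin{lemma}\label{l:triangle}
Let $C$ be a coherent configuration with $b_{12},b_{23},b_{31}>0$ and $b_{12}\leq b_{23}b_{31}$. Suppose that $\mu_3C$ is coherent. If lifts $A$ of $\gamma_1$ and $B$ of $\gamma_2$ cross, then some lift of $\gamma_3$ crosses both of them. The three lifts bound a cyclic triangle.
\end{lemma}

\begin{proof}
Let $x$ be the crossing of $A$ and $B$, and suppose that no lift of $\gamma_3$ crosses both. Let $\tau_3$ be supported in a thin annulus $N$ about $\gamma_3$, which $\gamma_1$ and $\gamma_2$ meet in disjoint spanning arcs. Following $B$ from $x$ in its two directions, let $N_+$ and $N_-$ be the first lifts of $N$ that we reach. Let $H_\pm$ be the closed side of the boundary line of $N_\pm$ nearer to $x$ which contains $N_\pm$. By Lemma~\ref{l:lifts}, the line $B$ consists of a segment through $x$ and one ray in each of $H_+$ and $H_-$. By our assumption $A$ misses $N_\pm$, so it misses $H_\pm$.

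Let $\widetilde\tau$ be the lift of $\tau_3$ which fixes $x$. It is the identity on the component containing $x$ of the complement of the lifts of $N$. In particular, it fixes the segment of $B$ and preserves $H_\pm$. It follows that the lift $B'=\widetilde\tau(B)$ of $\tau_3(\gamma_2)$ meets $A$ only at $x$, where the crossing is positive.

We claim that the algebraic intersection number $A\cdot B'=1$ is preserved by lifts of isotopies. Use a metric lifted from $F$. Lifted isotopies move points a bounded distance, so it suffices to show that, for each $R$, the points of $A$ within distance $R$ of $B'$ form a bounded set. Suppose not. The stabilizer of $A$ acts cocompactly on $A$, so infinitely many of its elements move $B'$ to a lift meeting a fixed compact set. There are only finitely many such lifts. Hence a nontrivial deck transformation preserves both $A$ and $B'$, which is impossible because $A\cap B'=\{x\}$. This proves the claim.

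Consequently $\gamma_1$ and $\tau_3(\gamma_2)$ have a positive crossing even in minimal position. But both curves belong to the coherent configuration $\mu_3C$, and
\[
\gamma_1\cdot\tau_3(\gamma_2)=b_{12}-b_{23}b_{31}\leq0 .
\]
This contradiction shows that some lift of $\gamma_3$ crosses both $A$ and $B$.

The three lines cross pairwise exactly once, at distinct points, so their segments between these points bound a disk. The disk occupies one quadrant at each corner. Otherwise one of the lines would continue into its interior, and would need a further crossing to leave. If the boundary visited the curves in the cyclic order $3,2,1$, then~\eqref{eq:corner} would give $\epsilon_1\epsilon_2=\epsilon_2\epsilon_3=\epsilon_3\epsilon_1=-1$, which is impossible. So the order is $1,2,3$, and~\eqref{eq:corner} shows that the triangle is cyclic.
\end{proof}

\subsection{Most quivers are not realizable}\label{ss:generic}
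For legibility we now write $b(i,j)$ for $b_{ij}$.

\begin{prop}\label{prop:sixteen}
Suppose that a quiver has sixteen distinct vertices $u$, $v$ and $c_j,e_j$ for $j\in\Z/7$, such that for all $j$:
\begin{enumerate}
\item $b(u,v)$, $b(v,c_j)$ and $b(c_j,u)$ are positive, and $b(u,v)\leq b(v,c_j)\,b(c_j,u)$;
\item $b(c_j,e_j)$ and $b(e_j,v)$ are positive, and $b(v,c_j)\leq b(c_j,e_j)\,b(e_j,v)$;
\item $b(e_j,u)\geq0$, and $b(e_j,c_i)\geq0$ for $i\neq j$;
\item $b(c_j,c_{j+d})\geq0$ for $d\in\{1,2,4\}$.
\end{enumerate}
Then every coherent configuration with this quiver has a single mutation which is not coherent.
\end{prop}

\begin{proof}
Suppose that $C$ and all of its single mutations are coherent. Choose lifts $U$ of $\gamma_u$ and $V$ of $\gamma_v$ which cross at a point $x$.

\textbf{Step 1: two triangles for each $j$.}
By~(1) and Lemma~\ref{l:triangle}, there is a lift $L_j$ of $\gamma_{c_j}$ which bounds a cyclic triangle $\Delta_j$ with $U$ and $V$. Its side on $V$ is the segment $[x,y_j]$, where $y_j=V\cap L_j$. By~(2) and the same lemma, there is a lift of $\gamma_{e_j}$ which bounds a cyclic triangle $\Delta'_j$ with $V$ and $L_j$. Write $[y_j,z_j]$ for its side on $V$. The seven points $y_j$ are distinct.

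\textbf{Step 2: a constraint on the order along $V$.}
Let $i\neq j$. By~(2) and~(3), the numbers $b(e_j,u)$, $b(e_j,v)$ and $b(e_j,c_i)$ are nonnegative. Lemma~\ref{l:apex}, applied to $\Delta_i$, gives $z_j\notin[x,y_i]$. So $z_j$ lies outside the interval spanned by the six points $y_i$ with $i\neq j$. Therefore, if $y_j$ is neither the first nor the last of the seven points, the segment $[y_j,z_j]$ contains all the points $y_i$ on one side of $y_j$.

Suppose that $y_i\in[y_j,z_j]$ with $i\neq j$. Then $L_i$ meets $\partial\Delta'_j$. We have $b(c_i,v)<0$ and $b(c_i,e_j)\leq0$, so Lemma~\ref{l:apex} forces $b(c_i,c_j)>0$. By~(4), this implies $j-i\in\{1,2,4\}$. We have proved:
\begin{equation}\label{eq:side}
\begin{gathered}
\text{if $y_j$ is neither first nor last, then on one of its two sides}\\
\text{every point $y_i$ satisfies } j-i\in\{1,2,4\}.
\end{gathered}
\end{equation}

\textbf{Step 3: no order satisfies the constraint.}
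After translating the indices, we may assume that the middle point is $y_0$. By~\eqref{eq:side}, the three points on one side of it are $y_3,y_5,y_6$, in some order. Let $y_j$ be the one adjacent to $y_0$. One side of $y_j$ has four points, which is too many for~\eqref{eq:side}. So both indices $i\in\{3,5,6\}\setminus\{j\}$ satisfy $j-i\in\{1,2,4\}$. But in $\Z/7$ we have $3-5=5$, $5-6=6$ and $6-3=3$, which excludes each of the three values of $j$.
\end{proof}

\begin{theorem}\label{thm:random}
There is a constant $\theta<1$ with the following property. Let $n,M\geq1$, and choose the entries $b_{ij}$, $1\leq i<j\leq n$, independently and uniformly from $\{-M,\dots,M\}$. The probability that the resulting quiver is realizable is at most $\theta^{\lfloor n/16\rfloor}$.
\end{theorem}

\begin{proof}
Consider sixteen labeled vertices. The hypotheses of Proposition~\ref{prop:sixteen} hold if each of the $120$ entries between them has a suitable prescribed sign and has absolute value in $[\sqrt M,M]$. This interval contains at least $M/2$ integers. So each entry meets its requirement with probability at least $M/(4M+2)\geq1/6$, and all of them do so with probability at least $6^{-120}$.

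Now choose $\lfloor n/16\rfloor$ disjoint sets of sixteen vertices. The corresponding events are independent, and none of them occurs for a realizable quiver. The theorem follows with $\theta=1-6^{-120}$.
\end{proof}

\end{document}
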